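\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Inj}{\mathsf{I}}
\newcommand{\Pro}{\mathsf{P}}

\begin{document}

\title[The six two-sided natural tensor norms]{An elementary classification of the two-sided natural operator space tensor norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47L25, 46M05. Secondary: 46B28}
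\keywords{Operator spaces, natural tensor norms, injective and projective hulls}

\begin{abstract}
Ch\'avez-Dom\'inguez, Dimant and Galicer showed that two-sided injective and projective hulls generate exactly six inequivalent operator space tensor norms from the minimal and the projective ones. Their proof uses the operator space Grothendieck theorem, the non-exactness of the trace class and the non-injectivity of a symmetrized Haagerup norm. We give a direct proof that uses none of these. The identity matrix and the Fourier matrix separate the six norms, at the first matrix level and with polynomial rates. The same computation answers in the negative a question of those authors about one-sided hulls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Grothendieck's \emph{R\'esum\'e} \cite{Gro} singles out the tensor norms that can be built from the two extreme ones by forming injective and projective hulls. Thanks to the inequality that now bears his name, these \emph{natural} norms fall into fourteen equivalence classes. Only four classes occur if each hull is taken on both sides at once (see \cite[Sec. 27]{DF}).

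For operator spaces, the study of tensor norms goes back to Blecher and Paulsen \cite{BP} and to Effros and Ruan (see \cite{ER}), and natural norms were proposed by Blecher \cite{Ble}. A systematic theory was developed by Ch\'avez-Dom\'inguez, Dimant and Galicer \cite{CDG}. Much of their monograph is foundational. It culminates in a classification \cite[Sec. 12.3]{CDG}, which we take to be its main theorem: the two-sided natural operator space tensor norms are
\begin{equation}\label{chain}
\min\ \le\ /(\backslash\min/)\backslash\ \le\ \backslash\min/\ \le\ /\proj\backslash\ \le\ \backslash(/\proj\backslash)/\ \le\ \proj,
\end{equation}
and no two of them are equivalent.

That the list is exhaustive is a formal matter. The difficulty is to show that none of the five inequalities can be reversed up to a constant. In \cite{CDG} the third is handled with row and column spaces, but the other four draw on substantial results.
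\begin{itemize}
\item The first uses that the spaces $S_1^n$ are not uniformly exact \cite{Pis95}.
\item The second and the fourth use the operator space Grothendieck theorem \cite{PS,HM} to compare the two middle norms with the symmetrized Haagerup norms. They then need the duality theory of tensor norms and an example of Oikhberg and Pisier \cite[Remark 13]{OP}, which itself rests on a factorization estimate of Haagerup and Pisier \cite{HP}.
\item The fifth uses a weak compactness property, again deduced from the operator space Grothendieck theorem.
\end{itemize}
This route can be shortened with the proof of the operator space Grothendieck theorem due to Regev and Vidick \cite{RV}. We know of no other proof of the classification.

Here two short estimates replace all of these tools. The first is a triangle inequality on $(R_n\cap C_n)\otimes(R_n+C_n)$, and it settles the second and fourth steps. It works because no hull changes a tensor norm on row and column spaces, so the norms in \eqref{chain} never have to be identified. The second bounds the action of a bilinear form on a $C^*$-algebra against the Fourier matrix. It comes from a two-term averaging identity and settles the first and fifth steps. Both estimates build on older ideas, which are credited where they appear.

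Section \ref{sec:basic} fixes the terminology and lists the textbook facts that we assume. Section \ref{sec:hulls} constructs the hulls, so that no result of \cite{CDG} has to be quoted. Section \ref{sec:natural} contains the two estimates and the classification, Theorem \ref{main}. In Section \ref{sec:conclusions} we answer the question in \cite[Remark 12.9]{CDG} and describe the limits of the method.

\section{Basic definitions}\label{sec:basic}

Our references for operator spaces are \cite{ER,Pis03}. As in \cite{CDG}, operator spaces are complex and need not be complete. The dual of $E$ is $E'$, and we put $S_1^k=M_k'$ and $\ell_1^n=(\ell_\infty^n)'$.

\subsection{Tensor norms}
An \emph{o.s. tensor norm} $\alpha$ assigns an operator space structure $E\otimes_\alpha F$ to each algebraic tensor product $E\otimes F$. It must lie between the minimal norm $\min$ and the operator space projective norm $\proj$, and it must have the \emph{mapping property}
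\[
\|S\otimes T:E\otimes_\alpha F\to E_1\otimes_\alpha F_1\|_{\cb}\le\|S\|_{\cb}\|T\|_{\cb}.
\]
An inequality $\alpha\le c\beta$ refers to all pairs of spaces and all matrix levels. Two o.s. tensor norms are \emph{equivalent} if each is at most a constant multiple of the other. We write $\alpha(u;E,F)$ for the norm of $u\in E\otimes F$ at the first level.

We call $\alpha$ \emph{completely right-injective} if $id_E\otimes i$ is a complete isometry whenever $i$ is, and \emph{completely right-projective} if $id_E\otimes q$ is a complete quotient whenever $q$ is. The left notions are symmetric. When no side is named, both are meant.

A space $B$ is \emph{completely injective} if completely bounded maps into $B$ extend to superspaces with the same $\cb$-norm. A space $Z$ is \emph{completely projective} if, for every $\varepsilon>0$, completely bounded maps on $Z$ lift through complete quotients at the cost of a factor $1+\varepsilon$.

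\subsection{Standard facts}
We use the following results.
\begin{enumerate}[(F1)]
\item Every operator space embeds completely isometrically in some $\mathcal B(H)$, and $\mathcal B(H)$ is completely injective \cite[Thms. 2.3.5 and 4.1.5]{ER}.
\item The norm $\min$ is completely injective, $\proj$ is completely projective, and the Haagerup norm $h$ is an o.s. tensor norm with both properties \cite[Props. 8.1.5, 7.1.7 and 9.2.5]{ER}.
\item $(E\otimes_{\proj}F)'=\CB(E,F')$, and $\CB(E,F)=E'\otimes_{\min}F$ if $E$ is finite-dimensional \cite[Chaps. 7 and 8]{ER}.
\item The $n$-dimensional row and column spaces satisfy $R_n'=C_n$ and $C_n'=R_n$ \cite[Sec. 3.4]{ER}.
\item The closed unit ball of a unital $C^*$-algebra is the closed convex hull of its unitaries (the Russo--Dye theorem; see \cite{Gar} for a proof in a few lines).
\end{enumerate}

By (F3), $\CB(S_1^k,F)=M_k(F)$. Hence $S_1^k$ is completely projective, and so is any $\ell_1$-sum of such spaces. Let $Z_F$ be the algebraic $\ell_1$-sum with one summand $S_1^k$ for each $k$ and each element of the unit ball of $M_k(F)$. These elements define a complete quotient $Z_F\to F$. As a Banach space, $Z_F'$ is an $\ell_\infty$-sum of matrix algebras, and so it is a unital $C^*$-algebra.

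\subsection{The test spaces}\label{sec:test}
Each of $R_n$, $C_n$ and $\ell_\infty^n$ is the range of a completely contractive projection on $M_n$. These spaces are therefore completely injective, and their duals $C_n$, $R_n$ and $\ell_1^n$ are completely projective. In particular, $R_n$ and $C_n$ have both properties.

The space $R_n\cap C_n$ is the diagonal of $R_n\oplus_\infty C_n$. The space $R_n+C_n$ is the quotient of $R_n\oplus_1C_n$ under $(x,y)\mapsto x+y$. All six test spaces have $\C^n$ as underlying vector space, and the formal identities
\begin{equation}\label{formal}
R_n\cap C_n\longrightarrow X\longrightarrow R_n+C_n,\qquad X\in\{R_n,C_n\},
\end{equation}
are complete contractions.

We regard $u\in\C^n\otimes\C^n$ as a matrix, with Schatten norms $\|u\|_p$. For $X,Y\in\{R_n,C_n\}$,
\begin{equation}\label{rowcol}
\min(u;X,Y)=\begin{cases}\|u\|_2,&X=Y,\\ \|u\|_\infty,&X\ne Y,\end{cases}
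\qquad
\proj(u;X,Y)=\begin{cases}\|u\|_2,&X=Y,\\ \|u\|_1,&X\ne Y.\end{cases}
\end{equation}
Indeed, in the spatial tensor product $u$ becomes a long row, a long column, or an $n\times n$ matrix, and the second formula is dual to the first by (F3) and (F4). In the same way,
\begin{equation}\label{diag}
\min(u;\ell_\infty^n,\ell_\infty^n)=\max_{j,k}|u_{jk}|,\qquad
\proj(u;\ell_1^n,\ell_1^n)=\sum_{j,k}|u_{jk}|.
\end{equation}
We will need only two tensors, the identity matrix and the Fourier matrix:
\[
d_n=\sum_{j=1}^ne_j\otimes e_j,\qquad f_n=\sum_{j,k=1}^ne^{2\pi ijk/n}\,e_j\otimes e_k .
\]

\section{Completely injective and completely projective hulls}\label{sec:hulls}

Nothing in this section is new. It follows the classical pattern \cite[Sec. 20]{DF}, as carried over to operator spaces in \cite[Sec. 10 and Lemma 12.1]{CDG}.

\begin{definition}
Given an o.s. tensor norm $\alpha$, let $\alpha\backslash$ be the largest completely right-injective o.s. tensor norm below $\alpha$, and let $\alpha/$ be the smallest completely right-projective one above $\alpha$. The corresponding left hulls are $/\alpha$ and $\backslash\alpha$.
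\end{definition}

\begin{proposition}\label{hulls}
The hulls exist. If $i:F\to B$ is a complete isometry into a completely injective space and $q:Z\to F$ is a complete quotient from a completely projective space, then
\[
id_E\otimes i:E\otimes_{\alpha\backslash}F\to E\otimes_\alpha B
\quad\text{and}\quad
id_E\otimes q:E\otimes_\alpha Z\to E\otimes_{\alpha/}F
\]
are a complete isometry and a complete quotient, respectively. In particular, on $E\otimes F$ we have $\alpha\backslash=\alpha$ if $F$ is completely injective, and $\alpha/=\alpha$ if $F$ is completely projective. The same holds on the left.
\end{proposition}

\begin{proof}
Let $\beta$ and $\gamma$ be the subspace and quotient structures that these two maps induce on $E\otimes F$. Let $T:F\to F_1$ be completely bounded, and choose $i_1:F_1\to B_1$ and $q_1:Z_1\to F_1$ as in the statement. Then $i_1T$ extends to a map $B\to B_1$, and $Tq$ lifts to a map $Z\to Z_1$, each of $\cb$-norm at most $(1+\varepsilon)\|T\|_{\cb}$. So $\beta$ and $\gamma$ inherit the mapping property from $\alpha$. The case $T=id_F$ shows that they do not depend on the choice of $i$ and $q$. By (F2) and the mapping property, $\min\le\beta\le\alpha\le\gamma\le\proj$.

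A space $B$ that serves for $F$ also serves for its subspaces, so $\beta$ is completely right-injective. A space $Z$ that serves for $F$ also serves for its quotients, so $\gamma$ is completely right-projective. A completely right-injective norm below $\alpha$ can be computed in $E\otimes B$, and hence lies below $\beta$. A completely right-projective norm above $\alpha$ can be computed from $E\otimes Z$, and hence lies above $\gamma$. Thus $\beta=\alpha\backslash$ and $\gamma=\alpha/$. For the particular cases, take $B=F$ or $Z=F$.
\end{proof}

Consequently $(/\alpha)\backslash$ and $/(\alpha\backslash)$ are both induced by $\mathcal B(H)\otimes_\alpha\mathcal B(K)$, where $E\subset\mathcal B(H)$ and $F\subset\mathcal B(K)$. Likewise $(\backslash\alpha)/$ and $\backslash(\alpha/)$ are both the quotient structure from $Z_E\otimes_\alpha Z_F$. We abbreviate these \emph{two-sided hulls} as
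\[
\Inj\alpha=/\alpha\backslash,\qquad \Pro\alpha=\backslash\alpha/ .
\]
The first is the largest completely injective o.s. tensor norm below $\alpha$, and the second is the smallest completely projective one above $\alpha$. All the hull operations are monotone and idempotent.

\begin{lemma}\label{stops}
If $\alpha$ is completely injective, then $\Pro\Inj\Pro\alpha=\Pro\alpha$. If $\alpha$ is completely projective, then $\Inj\Pro\Inj\alpha=\Inj\alpha$.
\end{lemma}

\begin{proof}
In the first case $\alpha\le\Inj\Pro\alpha\le\Pro\alpha$; apply $\Pro$. In the second $\Inj\alpha\le\Pro\Inj\alpha\le\alpha$; apply $\Inj$.
\end{proof}

\section{Natural o.s. tensor norms}\label{sec:natural}

Following \cite{CDG}, the \emph{$\min$ family} consists of the norms reached from $\min$ by finitely many one-sided hulls, and the \emph{$\proj$ family} of those reached from $\proj$. The members of these families are called \emph{natural}. The \emph{two-sided} natural norms are those reached with $\Inj$ and $\Pro$ alone.

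\subsection{The identity matrix}
The first lemma is a quantitative form of \cite[Remark 12.8(a)]{CDG}.

\begin{lemma}\label{families}
Let $\alpha$ belong to the $\min$ family and $\beta$ to the $\proj$ family. Then $\alpha\le\beta$. On $X\otimes Y$ with $X,Y\in\{R_n,C_n\}$ we have $\alpha=\min$ and $\beta=\proj$. In particular,
\[
\alpha(d_n;R_n,C_n)=1,\qquad\beta(d_n;R_n,C_n)=n .
\]
\end{lemma}

\begin{proof}
The hull operations are monotone and fix $h$, so $\alpha\le h\le\beta$. The spaces $X$ and $Y$ are both completely injective and completely projective. By Proposition \ref{hulls}, no hull changes a norm on $X\otimes Y$. Now use \eqref{rowcol}.
\end{proof}

The test spaces of the next lemma and the idea of part (a) come from Oikhberg and Pisier \cite[Remark 13]{OP}, who treated one particular norm, $h+h^t$. Part (b) takes the place of the estimate that they quote from \cite{HP}.

\begin{lemma}\label{identity}
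Let $\alpha$ be natural. Put $(p,r)=(2,\infty)$ if $\alpha$ is in the $\min$ family, and $(p,r)=(1,2)$ if it is in the $\proj$ family.
\begin{enumerate}[(a)]
\item If $\alpha$ is completely left-injective, then $\alpha(d_n;R_n\cap C_n,R_n+C_n)\le2n^{1/r}$.
\item If $\alpha$ is completely right-projective, then $\alpha(d_n;R_n\cap C_n,R_n+C_n)\ge\frac12n^{1/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Arrange the norms $\alpha(\,\cdot\,;X,Y)$, for $X,Y\in\{R_n,C_n\}$, in a $2\times2$ array. By Lemma \ref{families} and \eqref{rowcol}, every row and every column of the array contains both $\|\cdot\|_p$ and $\|\cdot\|_r$. Hence \eqref{formal} and the mapping property give, for all $u$, $X$ and $Y$,
\begin{equation}\label{array}
\alpha(u;X,R_n+C_n)\le\|u\|_r,\qquad\alpha(u;R_n\cap C_n,Y)\ge\|u\|_p .
\end{equation}

(a) We may compute the norm in $(R_n\oplus_\infty C_n)\otimes_\alpha(R_n+C_n)$. There the tensor is the sum of two copies of $d_n$, one in each summand. So its norm is at most
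\[
\alpha(d_n;R_n,R_n+C_n)+\alpha(d_n;C_n,R_n+C_n)\le2\|d_n\|_r=2n^{1/r}.
\]

(b) The norm of $d_n$ is the infimum of the norms of its liftings $w$ in $(R_n\cap C_n)\otimes_\alpha(R_n\oplus_1C_n)$. Such a lifting is a pair $(w_1,w_2)$ with $w_1+w_2=d_n$. The coordinate projections of $R_n\oplus_1C_n$ are complete contractions, so \eqref{array} gives $\|w_1\|_p,\|w_2\|_p\le\alpha(w)$. Therefore $n^{1/p}=\|d_n\|_p\le2\alpha(w)$.
\end{proof}

\subsection{The Fourier matrix}
The noncommutative Grothendieck inequality \cite{Pis78,Haa} yields the next estimate with $3/2$ in place of $7/4$. Any exponent below $2$ is enough for us, and this allows a short direct proof. Norming the form at a pair of unitaries is Haagerup's device \cite{Haa}. The perturbation $1-|x|\pm zx$ follows Pisier \cite{Pis86}. The averaging step is a form of the complex uniform convexity of duals of $C^*$-algebras, also due to Haagerup (see \cite{DGT}).

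\begin{lemma}\label{fourier}
Let $a_1,\dots,a_n$ be contractions in a unital $C^*$-algebra $A$, and let $\omega$ be a primitive $n$-th root of unity. Every bounded bilinear form $\varphi$ on $A\times A$ satisfies
\[
\Big|\sum_{j,k=1}^n\omega^{jk}\varphi(a_j,a_k)\Big|\le8n^{7/4}\|\varphi\| .
\]
\end{lemma}

\begin{proof}
Assume $\|\varphi\|=1$ and put $t=n^{-1/4}$. By (F5) there are unitaries $v,w$ with $\re\varphi(v,w)\ge1-t^2$. The form $\psi(x,y)=\varphi(vx,wy)$ has norm one, and $\re\psi(1,1)\ge1-t^2$.

Let $x,y$ be self-adjoint contractions and let $|z|=1$. By bilinearity,
\[
\psi(1-|x|,1)+2itz\,\psi(x,y)=\frac12\sum_{\pm}\psi\big(1-|x|\pm zx,\ 1\pm2ity\big).
\]
Functional calculus gives $\|1-|x|\pm zx\|\le1$ and $\|1\pm2ity\|\le\sqrt{1+4t^2}\le1+2t^2$. Choose $z$ so that $iz\psi(x,y)=|\psi(x,y)|$ and take real parts. This gives
\begin{equation}\label{key}
2t\,|\psi(x,y)|\le3t^2+\re\psi(|x|,1).
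\end{equation}

Now consider the contractions
\[
x_k=\frac1n\sum_{j=1}^n\omega^{jk}v^*a_j,\qquad y_k=w^*a_k,
\]
and let $\Av$ denote the average over $k=1,\dots,n$. The sum to be estimated equals $n^2\,\Av\,\psi(x_k,y_k)$. By orthogonality of characters,
\[
\Av\,x_k^*x_k=\frac1{n^2}\sum_ja_j^*a_j\le t^4,\qquad
\Av\,x_kx_k^*=\frac1{n^2}\sum_jv^*a_ja_j^*v\le t^4 .
\]
Let $(b_k)$ be either of the sequences $(\re x_k)$ and $(\im x_k)$, and let $(c_k)$ be either of $(\re y_k)$ and $(\im y_k)$. Since $(\re x)^2+(\im x)^2=\frac12(x^*x+xx^*)$, we have $\Av\,b_k^2\le t^4$. The operator inequality $2t^2|b_k|\le t^4+b_k^2$ then gives $0\le\Av|b_k|\le t^2$. Averaging \eqref{key}, we obtain
\[
2t\,\Av|\psi(b_k,c_k)|\le3t^2+\re\psi\big(\Av|b_k|,1\big)\le4t^2 .
\]
Summing over the four choices of $(b_k)$ and $(c_k)$ yields $\Av|\psi(x_k,y_k)|\le8t$, as required.
\end{proof}

This estimate applies at both ends of \eqref{chain}. The reduction to $\ell_1$ in part (a) is the one used in \cite[Example 12.14]{CDG}.

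\begin{corollary}\label{ends}
For every $n$,
\begin{enumerate}[(a)]
\item $\Pro\Inj\proj(f_n;\ell_1^n,\ell_1^n)\le8n^{7/4}$;
\item $\Inj\Pro\min(f_n;\ell_\infty^n,\ell_\infty^n)\ge\frac18n^{1/4}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\omega=e^{2\pi i/n}$.

(a) Embed $\ell_1^n$ completely isometrically in $A=\mathcal B(H)$. Since $\ell_1^n$ is completely projective, Proposition \ref{hulls} gives
\[
\Pro\Inj\proj(f_n;\ell_1^n,\ell_1^n)=\Inj\proj(f_n;\ell_1^n,\ell_1^n)=\proj(f_n;A,A).
\]
A functional of norm one on $A\otimes_{\proj}A$ is a bilinear form of norm at most one on $A\times A$. Take one that norms $f_n$, and apply Lemma \ref{fourier} with $a_j=e_j$.

(b) Let $q:Z\to\ell_\infty^n$ be the complete quotient from $Z=Z_{\ell_\infty^n}$. Since $\ell_\infty^n$ is completely injective, Proposition \ref{hulls} gives
\[
\Inj\Pro\min(f_n;\ell_\infty^n,\ell_\infty^n)=\Pro\min(f_n;\ell_\infty^n,\ell_\infty^n)
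=\inf_{(q\otimes q)w=f_n}\min(w;Z,Z).
\]
Each such $w$ defines a bilinear form $\varphi(a,b)=(a\otimes b)(w)$ on the unital $C^*$-algebra $A=Z'$, and $\|\varphi\|\le\min(w;Z,Z)$. Let $a_j\in A$ be the $j$-th coordinate of $q$. Then $\|a_j\|\le1$ and $\varphi(a_j,a_k)=\omega^{jk}$. Lemma \ref{fourier}, applied with $\overline\omega$, gives $n^2\le8n^{7/4}\min(w;Z,Z)$.
\end{proof}

\subsection{Two-sided natural o.s. tensor norms}

\begin{theorem}\label{main}
There are exactly six two-sided natural o.s. tensor norms, namely
\[
\min\ \le\ /(\backslash\min/)\backslash\ \le\ \backslash\min/\ \le\ /\proj\backslash\ \le\ \backslash(/\proj\backslash)/\ \le\ \proj,
\]
and no two of them are equivalent. More precisely, if $\alpha$ precedes $\beta$ in this list, then for every $n$ there are $n$-dimensional operator spaces $E,F$ and a nonzero $u\in E\otimes F$ such that
\[
\beta(u;E,F)\ge\tfrac18n^{1/4}\,\alpha(u;E,F).
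\]
\end{theorem}

\begin{proof}
By (F2), $\Inj\min=\min$ and $\Pro\proj=\proj$. Together with idempotence and Lemma \ref{stops}, this shows that the sets
\[
\{\min,\ \Pro\min,\ \Inj\Pro\min\}\qquad\text{and}\qquad\{\proj,\ \Inj\proj,\ \Pro\Inj\proj\}
\]
are closed under $\Inj$ and $\Pro$. So the list is exhaustive. The middle inequality is contained in Lemma \ref{families}, and the other four hold by definition.

The table collects the estimates for consecutive norms $\alpha\le\beta$. The exact values in its first and last rows come from \eqref{diag}.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllccl}
$\alpha$&$\beta$&$u$&$\alpha(u)$&$\beta(u)$&source\\ \hline
$\min$&$\Inj\Pro\min$&$f_n\in\ell_\infty^n\otimes\ell_\infty^n$&$1$&$\ge\frac18n^{1/4}$&Cor. \ref{ends}\\
$\Inj\Pro\min$&$\Pro\min$&$d_n\in(R_n\cap C_n)\otimes(R_n+C_n)$&$\le2$&$\ge\frac12\sqrt n$&Lemma \ref{identity}\\
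$\Pro\min$&$\Inj\proj$&$d_n\in R_n\otimes C_n$&$1$&$n$&Lemma \ref{families}\\
$\Inj\proj$&$\Pro\Inj\proj$&$d_n\in(R_n\cap C_n)\otimes(R_n+C_n)$&$\le2\sqrt n$&$\ge\frac12n$&Lemma \ref{identity}\\
$\Pro\Inj\proj$&$\proj$&$f_n\in\ell_1^n\otimes\ell_1^n$&$\le8n^{7/4}$&$n^2$&Cor. \ref{ends}
\end{tabular}
\end{center}
In every row $\beta(u)\ge\frac18n^{1/4}\alpha(u)$. Since the six norms form a chain, any other pair is separated by the tensor of any consecutive pair lying between them.
\end{proof}

\section{Conclusions and some open questions}\label{sec:conclusions}

Lemma \ref{identity} uses injectivity on one side only and projectivity on the other, so it also bears on the one-sided hulls. It is asked in \cite[Remark 12.9 and Problem 8]{CDG} whether $(/\proj\backslash)/$ is equivalent to its completely left-injective hull, as happens for Banach spaces. The answer is no.

\begin{corollary}
The norms $(/\proj\backslash)/$ and $/((/\proj\backslash)/)$ are not equivalent.
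\end{corollary}

\begin{proof}
Both belong to the $\proj$ family. The first is completely right-projective and the second is completely left-injective. By Lemma \ref{identity}, their values at $d_n\in(R_n\cap C_n)\otimes(R_n+C_n)$ are at least $n/2$ and at most $2\sqrt n$, respectively.
\end{proof}

The deeper tools used in \cite{CDG} give information beyond the classification, and our argument does not recover it. They identify $\backslash\min/$ and $/\proj\backslash$ with the symmetrized Haagerup norms, up to constants at the first matrix level. They also show that $/(\min/)$ is not equivalent to $\min$. Moreover, our rate $n^{1/4}$ is not optimal, since the noncommutative Grothendieck inequality improves it to $n^{1/2}$.

Two questions from \cite{CDG} are not settled here. One is to describe the $\min$ and $\proj$ families completely. The other is whether every symmetric natural norm is among the six in Theorem \ref{main}.

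\end{document}
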